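\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Binom}{\mathrm{Binom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the growth of sampling entropy: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H_n(\mu)$ be the Shannon entropy of the pattern formed by $n$ independent points from a permuton $\mu$. Maga proved that $H_n(\mu)/n\to\int\log|f'|$ when $\mu$ is carried by the graph of a piecewise continuously differentiable, measure-preserving map $f$. We give a proof of less than a page. It encodes the pattern by a word and applies two basic entropy inequalities to the letters, with no approximation of $f$ and no asymptotic enumeration.

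We also reprove the other main theorems of the same paper. The one on absolutely continuous permutons follows from a single chain of inequalities. The two on random self-similar permutons follow from one telescoping identity and one variance bound.

\medskip

\noindent\textbf{Keywords}: permutons, Shannon entropy, order statistics, measure-preserving maps, $d$-ary tree
\end{abstract}

\section{Introduction}

Permutons, the limit objects for sequences of permutations \cite{HKMRS}, are the laws of pairs $(X,Y)$ in which both coordinates are uniform on $[0,1]$. See \cite{BFW} for a survey. If $n$ independent points are drawn from a permuton $\mu$, their vertical ranks, listed in horizontal order, form a random permutation $\pi_n\in\Sym(n)$. Maga \cite{Mag} introduced the \emph{sampling entropy} $H_n(\mu)=H(\pi_n)$ and determined its growth for several classes of permutons. The purpose of this paper is to obtain his theorems, at full strength, by simpler arguments.

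\subsection{The main results}

The five theorems below are due to Maga, and we keep his order. Our principal target is Theorem~\ref{thm:main}. Its proof, in Section~\ref{sec:maps}, can be read on its own.

\begin{theorem}[{\cite[Theorem~1.1]{Mag}}]\label{thm:ac}
Every permuton $\mu$, with absolutely continuous part $\mu_{\mathrm{ac}}$, satisfies
\[
\liminf_{n\to\infty}\frac{H_n(\mu)}{n\log n}\ge\|\mu_{\mathrm{ac}}\|.
\]
In particular, $H_n(\mu)\sim n\log n$ when $\mu$ is absolutely continuous.
\end{theorem}

For a map $f:[0,1]\to[0,1]$ preserving the Lebesgue measure $\lambda$, let $\mu_f$ be the law of $(X,f(X))$ with $X$ uniform.

\begin{theorem}[{\cite[Theorem~1.2]{Mag}}]\label{thm:main}
Let $f$ be measure-preserving and continuously differentiable outside a finite set, with possibly unbounded derivative. Then
\[
\lim_{n\to\infty}\frac{H_n(\mu_f)}{n}=\int_0^1\log|f'|.
\]
\end{theorem}

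Through Rokhlin's formula, this is the result that ties sampling entropy to Kolmogorov--Sinai entropy \cite[Corollary~1.3]{Mag}. Mere continuity of $f$ gives no such limit. Let $C(\lambda)$ be the complete metric space of continuous measure-preserving maps with the uniform distance.

\begin{theorem}[{\cite[Theorem~1.4]{Mag}}]\label{thm:generic}
On a residual set of $f\in C(\lambda)$,\footnote{The arXiv version of \cite{Mag}, whose numbering we follow, prints $\lim$ in both places. The form given here is the one proved there.}
\[
\liminf_{n\to\infty}\frac{H_n(\mu_f)}{n}=0,\qquad\limsup_{n\to\infty}\frac{H_n(\mu_f)}{n\log n}=1.
\]
\end{theorem}

Now fix $d\ge2$ and a law $F$ on $\Sym(d)$. Starting from the unit square, repeatedly replace each square by $d$ smaller ones, arranged by an independent permutation of law $F$. Equal side lengths give a random permuton $\mu_F$, and uniformly random side lengths give $\mu_{F,\Unif}$ (see Section~\ref{sec:treedef}). Call $F$ \emph{degenerate} if it is the point mass at the identity or the point mass at the reversal.

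\begin{theorem}[{\cite[Theorem~1.5]{Mag}}]\label{thm:equal}
There are nonnegative numbers $\rho_l=O(\log l)$, depending only on $F$, with the following property. Almost surely, for $n=\lfloor d^{x+M}\rfloor$ and integers $M\to\infty$, the ratio $H_n(\mu_F)/n$ converges locally uniformly in $x\in\mathbb R$ to
\begin{equation}\label{eq:fourier}
A(x)=\sum_{r\in\mathbb Z}\left(\sum_{l\ge1}\rho_{l+1}\frac{1-d^{-l}}{(l+1)!\log d}\,\Gamma\Big(l-\frac{2\pi ir}{\log d}\Big)\right)e^{2\pi irx}.
\end{equation}
We have $\int_0^1A=0$ exactly when $F$ is degenerate.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.6]{Mag}}]\label{thm:unif}
Almost surely $H_n(\mu_{F,\Unif})/n$ converges to a finite deterministic constant $c$, which is zero exactly when $F$ is degenerate.
\end{theorem}

\subsection{Insights and earlier work}

The only earlier proofs we know of are those of \cite{Mag}. There Theorem~\ref{thm:main} takes three stages. Piecewise affine maps are handled by multinomial coefficients, Chernoff's bound and Stirling's formula. Maps with bounded derivative require a fine partition and a distortion estimate. The general case uses two sequences of approximating maps, one for each inequality.

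We instead read the sample from bottom to top and write down the branch of $f$ that carries each point. The resulting word has the entropy of $\pi_n$ up to $O(\log n)$. Conditioning on the heights bounds its entropy from below, and adding up the entropies of its letters bounds it from above. The bounds agree to first order because the rank of a point nearly determines its height. All cases are thus treated at once. The argument also extends to piecewise monotone maps (Remark~\ref{rem:monotone}), which bears on \cite[Question~1.8]{Mag}.

The ingredients have precedents. Label sequences occur, strip by strip, in the affine case \cite[Lemma~4.1]{Mag}, and they are the standard encoding of riffle shuffles \cite{BD}. The conditional independence of our letters is a basic property of induced order statistics \cite{Bha}. Li and Maga \cite[Theorem~1.3]{LM} condition on one coordinate of the sample to get a linear lower bound for a wide class of permutons, without identifying the rate. A similar pair of entropy bounds gives the entropy of graphs sampled from a graphon \cite[Appendix~D]{Jan13}.

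For Theorem~\ref{thm:ac}, the two-sided analysis of mixtures in \cite[Lemma~2.5]{Mag} is replaced by the remark that selecting a subpattern costs at most $n$ bits. For Theorem~\ref{thm:generic} we claim no new idea. The Baire argument and both perturbations are Maga's, and we only describe them more compactly.

For Theorems~\ref{thm:equal} and~\ref{thm:unif} we keep Maga's splitting inequality \eqref{eq:split} and his plan of treating means and fluctuations separately. We then sum the recurrence for the means over the tree, as is customary for tries and splitting algorithms \cite{MR,Jan12}. The exponential holding times in Section~\ref{sec:unif} are familiar from $m$-ary search trees \cite{HJ}. This removes the need for the asymptotics of binomial decay, for the hypergeometric solution of a recurrence of order $d-1$, and for a separate positivity argument. A variance bound along a subsequence replaces the Marcus--Tardos theorem, Hoeffding's inequality and the estimates on small gaps. It gives weaker tail bounds than those found along the way in \cite{Mag}, but the same theorems.

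\subsection{The organization of the paper}

Section~\ref{sec:prelim} fixes notation and lists standard facts. Sections~\ref{sec:ac}--\ref{sec:unif} prove Theorems~\ref{thm:ac}--\ref{thm:unif} in turn. No result of \cite{Mag} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard facts about entropy}

We write $H$ for the entropy of a random variable or of a probability vector. For finitely valued $U,V,V_i$ and arbitrary $Z$, we use the following textbook facts \cite[Chapter~2]{CT}.
\begin{itemize}
\item $H(U)$ is at least $-\log\max_u\PP(U=u)$ and at most the logarithm of the number of values of $U$.
\item If $U$ is a function of $V_1,\dots,V_m$, then $H(U)\le\sum_iH(V_i)$. Equality holds if the $V_i$ are independent and are determined by $U$.
\item $H(U\mid Z)\le H(U)\le H(U\mid V)+H(V)$.
\end{itemize}
In particular $H_n(\mu)\le\log n!\le n\log n$. We put $H_0(\mu)=0$.

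\subsection{Permutons built on the $d$-ary tree}\label{sec:treedef}

To each finite word $v$ over $\{1,\dots,d\}$ attach a permutation $\alpha_v$ of law $F$ and a probability vector $(t_{v1},\dots,t_{vd})$, all independently. For $\mu_F$, every entry of the vector is $1/d$. For $\mu_{F,\Unif}$, the entries are the lengths into which $d-1$ independent uniform points cut $[0,1]$.

Let $Q_\emptyset=[0,1]^2$ and $T_\emptyset=1$. Inside the square $Q_v$ of side $T_v$, place squares $Q_{v1},\dots,Q_{vd}$ of sides $T_{vi}=T_vt_{vi}$ from left to right, in vertical order $\alpha_v$, so that their projections tile the sides of $Q_v$. The random permuton $\mu$ gives mass $T_v$ to each $Q_v$. Let $\mu_v$ be its restriction to $Q_v$, rescaled to a permuton. For each $m$, the $\mu_v$ with $|v|=m$ are independent copies of $\mu$, and they are independent of $(T_v)_{|v|=m}$. In both models,
\begin{equation}\label{eq:gamma}
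\EE\sum_{|v|=m}T_v^2=\gamma^m,\qquad\text{where }\gamma=\EE\sum_{i=1}^dt_i^2<1.
\end{equation}

\section{Permutons with an absolutely continuous part}\label{sec:ac}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Assume $\mu_{\mathrm{ac}}\ne0$. Choose a Borel set $D$ that carries no singular mass and on which the density of $\mu_{\mathrm{ac}}$ is bounded. We can make $\beta=\mu(D)>0$ as close to $\|\mu_{\mathrm{ac}}\|$ as we wish. Let $L$ bound the density of $\mu(\,\cdot\mid D)$.

Let $N$ be the number of sample points in $D$, and let $\sigma$ be their pattern. Given $N=k$, these points have joint density at most $L^k$, so each value of $\sigma$ has probability at most $L^k/k!$. Moreover, $\sigma$ is determined by $\pi_n$ and the set of horizontal ranks of these points, which has at most $2^n$ values. By $k!\ge(k/e)^k$ and Jensen's inequality,
\[
H_n(\mu)+n\log2\ \ge\ H(\sigma\mid N)\ \ge\ \EE\log\frac{N!}{L^N}\ \ge\ \EE\Big[N\log\frac{N}{eL}\Big]\ \ge\ \beta n\log\frac{\beta n}{eL}.
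\]
Hence $\liminf H_n(\mu)/(n\log n)\ge\beta$. The last assertion follows from $H_n(\mu)\le n\log n$.
\end{proof}

\section{Piecewise differentiable measure-preserving functions}\label{sec:maps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I_1,\dots,I_k$ be the open intervals, from left to right, into which the exceptional points cut $(0,1)$. Every interval $J\subseteq I_j$ satisfies $|J|\le\lambda(f^{-1}(f(J)))=|f(J)|$, so $|f'|\ge1$. Thus $f$ is strictly monotone on $I_j$, with a $C^1$ inverse $g_j$. Put $p_j=|g_j'|$ on $f(I_j)$ and $p_j=0$ elsewhere. The function $p=(p_1,\dots,p_k)$ is bounded, and it is continuous outside a finite set.

Let $X$ be uniform, let $Y=f(X)$, and define the \emph{label} $\xi$ by $X\in I_\xi$. A change of variables gives $\PP(\xi=j,\,Y\in B)=\int_Bp_j$. As $Y$ is uniform, $p(y)$ is the law of $\xi$ given $Y=y$. Since $p_\xi(Y)=1/|f'(X)|$,
\begin{equation}\label{eq:h}
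h:=\int_0^1H(p(y))\,dy=\EE[-\log p_\xi(Y)]=\int_0^1\log|f'|.
\end{equation}

\emph{Encoding.} Sample $n$ points, sort their heights as $Y_{(1)}<\dots<Y_{(n)}$, and let $W_r$ be the label of the point at height $Y_{(r)}$. The word $W=(W_1,\dots,W_n)$ determines $\pi_n$. Indeed, points with different labels are ordered horizontally by their labels, and points with the same label $j$ are ordered by height, upwards or downwards according to the sign of $f'$ on $I_j$. Conversely, $\pi_n$ and the numbers of points with each label determine $W$, because the labels are nondecreasing from left to right. Therefore
\[
H_n(\mu_f)\le H(W)\le H_n(\mu_f)+k\log(n+1),
\]
and it suffices to show that $H(W)/n\to h$.

\emph{Lower bound.} The sample points are independent, and the sorting depends only on their heights. So given all the heights, the letters $W_r$ are independent with laws $p(Y_{(r)})$. Conditioning does not increase entropy, whence
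\[
H(W)\ge\EE\sum_{r=1}^nH(p(Y_{(r)}))=nh.
\]
The equality holds because the sum does not depend on the order of the heights.

\emph{Upper bound.} The letter $W_r$ has law $\EE\,p(Y_{(r)})$, so subadditivity gives
\begin{equation}\label{eq:upper}
\frac{H(W)}{n}\le\frac1n\sum_{r=1}^nH(W_r)=\int_0^1H\big(\EE\,p(Y_{(\lceil tn\rceil)})\big)\,dt.
\end{equation}
By the law of large numbers, $Y_{(\lceil tn\rceil)}\to t$ in probability. Hence $\EE\,p(Y_{(\lceil tn\rceil)})\to p(t)$ whenever $p$ is continuous at $t\in(0,1)$. The integrand lies in $[0,\log k]$, so the integral tends to $h$ by bounded convergence.
\end{proof}

\begin{remark}\label{rem:monotone}
Suppose that the measure-preserving map $f$ is only monotone on each $I_j$, and define $p(y)$ as the law of $\xi$ given $Y=y$. Then $H_n(\mu_f)/n\to H(\xi\mid Y)$ still holds. Only the limit in \eqref{eq:upper} needs a new justification. The operators sending $\varphi$ to $t\mapsto\EE\,\varphi(Y_{(\lceil tn\rceil)})$ are contractions of $L^1[0,1]$. They converge to the identity on continuous functions, and hence on all of $L^1$. So the integrand in \eqref{eq:upper} tends to $H(p(t))$ in measure, which suffices.
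\end{remark}

\section{Generic functions}\label{sec:generic}

This section uses two published facts. The law of $\pi_n$, and hence $H_n$, is continuous under weak convergence of permutons \cite[Lemma~5.3]{HKMRS}. Piecewise affine maps are dense in $C(\lambda)$ \cite[Proposition~8]{BT}.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Uniform convergence of maps implies weak convergence of their permutons, so the sets
\[
\mathcal U_N=\bigcup_{n>N}\{f:H_n(\mu_f)<n/N\},\qquad
\mathcal V_N=\bigcup_{n>N}\{f:H_n(\mu_f)>(1-1/N)\,n\log n\}
\]
are open. It remains to prove that they are dense. Fix a piecewise affine $f\in C(\lambda)$ and $\delta>0$. Cut the range into intervals $J$ shorter than $\delta$, including among the cut points the values of $f$ at the ends of its affine pieces. The domain then splits into intervals $I$, each mapped affinely onto some $J$. We replace $f$ on each $I$ by a continuous map onto the same $J$ with the same endpoint values. The result is continuous and within $\delta$ of $f$.

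For $\mathcal V_N$, use a zigzag with $2q+1$ affine laps of equal width, each onto $J$. This preserves measure. As $q\to\infty$, the permutons converge weakly to the one that spreads mass $|I|$ uniformly over each of the rectangles $I\times J$. By Theorem~\ref{thm:ac} and the continuity of $H_n$, the new map is in $\mathcal V_N$ for large $q$.

For $\mathcal U_N$, let $I_1,\dots,I_k$ be the intervals mapped onto $J$. Partition $J$ into intervals $J_i$ with $|J_i|=|I_i|$, and for $0<\varepsilon<1$ put
\[
p_i=(1-\varepsilon)\mathbf 1_{J_i}+\varepsilon|I_i|/|J|\quad\text{on }J.
\]
Since $p_i>0$ and $\int_Jp_i=|I_i|$, there is a piecewise affine homeomorphism $I_i\to J$, oriented like $f$, whose inverse has slope $\pm p_i$. The new map preserves measure because $\sum_ip_i=1$. By Theorem~\ref{thm:main} and a change of variables, its entropy rate is $\sum_J\int_JH(p(y))\,dy$. This tends to $0$ with $\varepsilon$, so the map is in $\mathcal U_N$ for small $\varepsilon$.
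\end{proof}

\section{Random permutons from the $d$-ary tree}\label{sec:equal}

In the first two subsections, $\mu$ is either $\mu_F$ or $\mu_{F,\Unif}$, and $y_n=\EE H_n(\mu)$. For a sequence $w=(w_k)_{k\ge0}$, write
\[
B_n[w](t)=\sum_{k=0}^n\binom nkt^k(1-t)^{n-k}w_k.
\]
Fix an outcome of $\mu$ and condition on the numbers of sample points in the squares $Q_v$ with $|v|=m$. The patterns inside these squares are then independent, and together they carry the same information as $\pi_n$. The vector of counts has at most $(n+1)^{d^m}$ values. Consequently, as in \cite[Lemma~2.6]{Mag},
\begin{equation}\label{eq:split}
0\le H_n(\mu)-R_{n,m}\le d^m\log(n+1),\qquad\text{where }R_{n,m}=\sum_{|v|=m}B_n[H_\bullet(\mu_v)](T_v).
\end{equation}
The conditional mean of $R_{n,m}$ given $(T_v)_{|v|=m}$ is $\overline R_{n,m}=\sum_{|v|=m}B_n[y](T_v)$.

\subsection{A formula for the means}

Define
\[
z_k=y_k-\EE\sum_{i=1}^dB_k[y](t_i),\qquad a_l=\frac{z_{l+1}}{l+1},\qquad\Lambda=\sum_{l\ge1}\frac{a_l}{l}.
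\]
Since $y_0=y_1=0$, we have $z_0=z_1=a_0=0$. Taking expectations in \eqref{eq:split} with $m=1$ gives $0\le z_k\le d\log(k+1)$. In particular $a_l\to0$ and $\Lambda<\infty$.

\begin{lemma}\label{lem:mean}
For every $n\ge1$,
\begin{equation}\label{eq:mean}
\frac{y_n}{n}=\sum_{m\ge0}\EE\sum_{|v|=m}T_v\,B_{n-1}[a](T_v).
\end{equation}
Moreover, $\Lambda=0$ if and only if $F$ is degenerate.
\end{lemma}

\begin{proof}
Average the definition of $z_k$ over $k\sim\Binom(n,s)$. Thinning by $s$ and then by $t$ is thinning by $st$, so $B_n[z](s)=B_n[y](s)-\EE\sum_iB_n[y](st_i)$. Putting $s=T_v$ yields
\[
\EE\sum_{|v|=m}B_n[z](T_v)=\EE\overline R_{n,m}-\EE\overline R_{n,m+1}.
\]
Here $\overline R_{n,0}=y_n$. Also $y_k\le k(k-1)$ gives $B_n[y](t)\le n^2t^2$, so $\EE\overline R_{n,m}\le n^2\gamma^m\to0$ as $m\to\infty$. Summing over $m$ and using $B_n[z](t)=nt\,B_{n-1}[a](t)$ proves \eqref{eq:mean}.

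If $F$ is degenerate, then $\pi_n$ is deterministic, so $y$, $z$ and $\Lambda$ vanish. Otherwise, with positive probability $\alpha_\emptyset$ is not the identity and $\alpha_1$ is not the reversal. On this event both patterns of length two have positive density. Thus $y_2>0$, and $\Lambda\ge z_2/2=(1-\gamma)y_2/2>0$.
\end{proof}

\subsection{Fluctuations around the mean}

\begin{lemma}\label{lem:conc}
Suppose that $\mu=\mu_F$, or that $y_n/n$ has a finite limit $c$. Then $H_n(\mu)-y_n=o(n)$ almost surely.
\end{lemma}

\begin{proof}
Take $m=\lfloor\frac12\log_dn\rfloor$, so that $d^m\le\sqrt n$ and $H_n(\mu)=R_{n,m}+o(n)$ by \eqref{eq:split}. We also have $\overline R_{n,m}=y_n+o(n)$. For $\mu_F$ the $T_v$ are deterministic, and this follows by taking expectations in \eqref{eq:split}. In the other case, $|y_k-ck|\le\varepsilon k+C_\varepsilon$ for each $\varepsilon>0$, which gives $|\overline R_{n,m}-cn|\le\varepsilon n+C_\varepsilon\sqrt n$.

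Given $(T_v)_{|v|=m}$, the summands of $R_{n,m}$ are independent. They lie in $[0,nT_v\log n]$, because $H_k\le k\log n$ for $k\le n$. By \eqref{eq:gamma},
\[
\EE\left(\frac{R_{n,m}-\overline R_{n,m}}{n}\right)^2\le\gamma^m\log^2n=O(n^{-b})
\]
for some $b>0$. This is summable along $n_j=j^q$ for an integer $q>1/b$, so the lemma holds along $(n_j)$.

Finally, add one point to a sample of size $n$. Given its two ranks, $\pi_n$ and $\pi_{n+1}$ determine each other, so $|H_{n+1}(\mu)-H_n(\mu)|\le2\log(n+1)$. Between $n_j$ and $n_{j+1}$, both $H_n(\mu)$ and $y_n$ therefore vary by $O(j^{q-1}\log j)=o(n_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equal}}

\begin{proof}
By Lemma~\ref{lem:conc} it suffices to treat $y_n/n$. Since $T_v=d^{-|v|}$, formula \eqref{eq:mean} reads
\[
\frac{y_n}{n}=\sum_{m\ge0}B_{n-1}[a](d^{-m}).
\]
We have $z_k\le C\min\{k(k-1),\sqrt k\}$, so Jensen's inequality gives
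\begin{equation}\label{eq:dom}
B_{n-1}[a](t)=\frac{B_n[z](t)}{nt}\le C\min\{nt,(nt)^{-1/2}\}.
\end{equation}
Let $x_M\to x$ and $n=\lfloor d^{x_M+M}\rfloor$, and index the sum by $j=M-m$. As $a$ is bounded, the Poisson limit theorem shows that the $j$th term tends to $G(d^{x+j})$, where $G(s)=e^{-s}\sum_{l\ge1}a_ls^l/l!$. By \eqref{eq:dom}, this term is $O(\min\{d^j,d^{-j/2}\})$ uniformly in large $M$. Dominated convergence gives
\[
\frac{y_n}{n}\longrightarrow A(x):=\sum_{j\in\mathbb Z}G(d^{x+j}).
\]
The bound \eqref{eq:dom} passes to $G$, so $A$ is continuous, and it is clearly $1$-periodic. Since the sequence $x_M\to x$ was arbitrary, the convergence is locally uniform.

Put $\theta_r=2\pi r/\log d$. Substituting $s=d^x$ and integrating termwise, which $\Lambda<\infty$ permits, we get
\[
\int_0^1A(x)e^{-2\pi irx}\,dx=\frac1{\log d}\int_0^\infty G(s)s^{-1-i\theta_r}\,ds=\frac1{\log d}\sum_{l\ge1}\frac{a_l}{l!}\,\Gamma(l-i\theta_r).
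\]
These are the coefficients in \eqref{eq:fourier}, with $\rho_{l+1}=z_{l+1}/(1-d^{-l})$. The case $r=0$ gives $\int_0^1A=\Lambda/\log d$, and Lemma~\ref{lem:mean} tells when this vanishes.

It remains to see that the Fourier series converges to $A$. Keeping $2l$ factors of the product formula for $\Gamma$,
\[
\frac{|\Gamma(l-i\theta)|}{\Gamma(l)}=\prod_{j\ge l}\Big(1+\frac{\theta^2}{j^2}\Big)^{-1/2}\le\Big(1+\frac{\theta^2}{9l^2}\Big)^{-l}\le\Big(1+\frac{\theta^2}{9l}\Big)^{-1}.
\]
Summed over $\theta=\theta_r$, this is $O(\sqrt l)$. As $\sum_la_l/\sqrt l<\infty$, the Fourier series converges absolutely, and hence to the continuous function $A$.
\end{proof}

\section{Perturbed random permutons from the $d$-ary tree}\label{sec:unif}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Walk down the tree, stepping from $v$ to $vi$ with probability $t_{vi}$, and let $e^{-S_m}$ be the side of the square reached after $m$ steps. The $m$th term of \eqref{eq:mean} is then $\EE B_{n-1}[a](e^{-S_m})$. We have $S_0=0$, and the increments of $(S_m)$ are i.i.d. Each $t_i$ has law $\mathrm{Beta}(1,d-1)$, so for $\theta\ge0$,
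\[
\EE e^{-\theta S_1}=d\,\EE t_1^{1+\theta}=\prod_{j=2}^d\frac{j}{j+\theta}.
\]
Thus an increment is distributed as a sum of independent exponential variables of rates $2,\dots,d$.

We may therefore view $S_1,S_2,\dots$ as the lap times of a Markov chain that starts at $2$ and runs around the cycle $2\to3\to\dots\to d\to2$, leaving state $j$ at rate $j$. (For $d=2$ they form a Poisson process of rate $2$.) The lap times have intensity
\[
u(x)=d\cdot\PP(\text{the chain is in state $d$ at time $x$})\le d.
\]
A finite irreducible chain in continuous time converges to its stationary law, which here is proportional to $1/j$. Hence $u(x)\to1/\kappa$ as $x\to\infty$, where $\kappa=\sum_{j=2}^d1/j$.

Let $U_{l,n}$ be the $l$th smallest of $n$ independent uniform variables. Its density is $l\binom nlt^{l-1}(1-t)^{n-l}$. Separating the term $m=0$ in \eqref{eq:mean} and substituting $t=e^{-x}$, we obtain
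\[
\frac{y_{n+1}}{n+1}=a_n+\int_0^\infty B_n[a](e^{-x})\,u(x)\,dx=a_n+\sum_{l=1}^n\frac{a_l}{l}\,\EE\,u(-\log U_{l,n}).
\]
For fixed $l$, $U_{l,n}\to0$ in probability. Since $a_n\to0$ and $\Lambda<\infty$, dominated convergence gives $y_n/n\to c:=\Lambda/\kappa$. By Lemma~\ref{lem:conc}, $H_n(\mu)/n\to c$ almost surely. By Lemma~\ref{lem:mean}, $c=0$ exactly when $F$ is degenerate.
\end{proof}

\end{document}
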